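\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\Lambda}
\newcommand{\G}{\Gamma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\title{The Ext-categories of Artin-Schelter regular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Villa and Solberg proved that a stable set of simple objects of
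maximal projective dimension over a generalized Artin-Schelter regular category
has a Frobenius $\Ext$-category, and they gave a converse for Koszul
categories. We prove the converse without the Koszul hypothesis. We then show
that every graded Frobenius category over a field arises in this way, already
from a Koszul regular category of the same dimension. For split
finite dimensional algebras the $A_\infty$-structure can also be prescribed, if
complete algebras are allowed. Finally we give a non-coherent Artin-Schelter
regular algebra of dimension $3$, which settles the last open dimension of the
coherence conjectures of Bondal and Minamoto.
\end{abstract}

\maketitle

\section*{Introduction}

The $\Ext$-algebra of the trivial module over a polynomial ring is an exterior
algebra, and so it is Frobenius. Mart\'inez-Villa and Solberg \cite{MVS} found
the same phenomenon for a class of algebras and categories which contains both
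the regular algebras of Artin and Schelter and the Auslander algebras. Let $\C$
be a generalized Artin-Schelter regular category of dimension $n$ over a field,
with finite dimensional simple modules. Let $\T$ be a set of simple modules of
projective dimension $n$ which is permuted by the Serre functor. Their main
theorem \cite[Theorem 6.2]{MVS} says that the $\Ext$-category $E(\T)$ is a
Frobenius category of finite length. When $\C$ is Koszul and $\T$ consists of
all the simple modules, they prove a converse \cite[Theorem 6.4]{MVS}.

This leaves two questions. Does the $\Ext$-category always detect regularity,
and which Frobenius categories occur as $E(\T)$? We prove the following.
\begin{enumerate}
\item[(i)] The $\Ext$-category detects regularity, one simple module at a
  time, whenever the simple modules on both sides have minimal projective
  resolutions. No Koszul property, grading or base field is needed. The
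  hypothesis on one side alone does not suffice.
\item[(ii)] Every graded Frobenius category of degree $n$, with finite
  dimensional morphism spaces over a field, is of the form $E(\T)$. Moreover
  $\C$ can be chosen Koszul of dimension $n$ with all its simple modules
  regular. Thus the conclusion of \cite[Theorem 6.2]{MVS} describes the
  categories $E(\T)$ exactly.
\item[(iii)] Every minimal $A_\infty$-structure on a split graded Frobenius
  algebra occurs as well, over a complete semiperfect algebra. For example, the
  cochain algebra of any closed connected oriented $n$-manifold is the derived
  endomorphism algebra of a simple module over such a regular algebra of
  dimension $n$.
\end{enumerate}

For connected Koszul algebras (i) is due to Smith \cite{S}, and for all
connected graded algebras to Lu, Palmieri, Wu and Zhang \cite[Corollary
D]{LPWZ}. The non-connected results known to us all assume some form of the
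Koszul property. They are due to Mart\'inez-Villa \cite{MV}, to
Mart\'inez-Villa and Solberg, and to Li and Wu \cite[Theorem 1.5]{LW}. We know
of no earlier result of the type (ii) or (iii). These two statements are similar
in spirit to the theorem of Kan and Thurston \cite{KT} that aspherical spaces
realize all homology, but the methods are unrelated.

Regular categories of dimension $2$ generated in degrees $0$ and $1$ are
coherent by \cite[Theorem 7.2]{MVS}; see \cite{Pi} for connected algebras.
Bondal conjectured coherence for all Artin-Schelter regular algebras, and
Minamoto for all higher preprojective algebras. G\'elinas \cite{Ge} disproved
both conjectures in every dimension at least $4$, and conjectured that they hold
in dimension $3$. We show that both fail in dimension $3$. As in \cite{MVS} and
\cite{Ge}, regularity includes no condition on the Gelfand-Kirillov dimension.
Our results do not touch the conjectures on regular algebras of polynomial
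growth.

Section \ref{sec:1} fixes the terminology, and (i) is proved in Section
\ref{sec:2}. Section \ref{sec:3} contains the main construction, which embeds
any Frobenius category in a Koszul Frobenius category of the same degree. In
Section \ref{sec:4} we deduce (ii) and (iii). The example in dimension $3$ is
given in Section \ref{sec:5}.

\section{Regular simple modules and Frobenius categories}\label{sec:1}

In this section we introduce the two properties that we want to compare. One
concerns a simple module, and the other concerns the $\Ext$-category.

Let $\C$ be a small preadditive category whose objects are pairwise
non-isomorphic and have local endomorphism rings. The examples to keep in mind
are the indecomposable objects of a Krull-Schmidt category and the basic
semiperfect rings. A $\C$-module is a contravariant additive functor from $\C$
to abelian groups. For an object $x$ put $P_x=\C(-,x)$ and $P^x=\C(x,-)$, and
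let $S_x$ and $S^x$ be their simple tops. Let $D_x$ be the division ring
$\C(x,x)/\rad$. For a $\C$-module $M$ we have the $\C^\op$-modules
\[M^*=\Hom(M,P_-),\qquad \tr^iM=\Ext^i(M,P_-).\]
The \emph{$\Ext$-category} $\E$ of $\C$ has the same objects as $\C$, and
$\E^i(x,z)=\Ext^i(S_x,S_z)$. A set $\T$ of simple modules determines a full
subcategory $E(\T)$ of $\E$.

We also allow $\C$ to be positively graded, with its radical in degree zero
nilpotent. We call this the \emph{graded case}. Modules are then graded, simple
modules are taken up to shift, and $\Ext$ is summed over all shifts. Graded
modules are the modules over the covering category with objects $(x,i)$ for
$i\in\Z$, so the graded case needs no separate proofs.

A projective resolution is \emph{minimal} if its terms are direct sums of
representable modules and each differential has its image in the radical. We
use the following condition.
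\begin{enumerate}
\item[(M)] All the modules $S_x$ and $S^x$ have minimal projective resolutions.
\end{enumerate}
Condition (M) always holds in the graded case. It also holds if the simple
modules have resolutions by finitely generated projectives. So it holds if $\C$
is Noetherian on both sides. It also holds for the category of indecomposable
finitely generated modules over any Artin algebra, which is in general not
Noetherian.

\begin{defin}
The module $S_x$ is \emph{$n$-regular} if it has a finite resolution by
finitely generated projectives, $\tr^iS_x=0$ for $i\neq n$, and $\tr^nS_x\simeq
S^y$ for some $y$. We then write $\nu x=y$ and $\nu S_x=S_y$. The category $\C$
is \emph{fully regular of dimension $n$} if all simple modules over $\C$ and
over $\C^\op$ are $n$-regular.
\end{defin}

This is the $n$-simple condition of Iyama \cite{I}. If $S_x$ is $n$-regular,
then dualizing its resolution shows that $S^{\nu x}$ is $n$-regular with
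$\tr^nS^{\nu x}\simeq S_x$. Over a field, $\nu$ is the functor $D\tr^n$ of
\cite{MVS}. By \cite[Lemma 5.2 and Corollary 5.8]{MVS}, a Noetherian or graded
category of global dimension $n$ is generalized Artin-Schelter regular exactly
when its simple modules of projective dimension $n$, on both sides, are
$n$-regular. We use this as the definition. In the Noetherian and the graded
case the global dimension is attained on simple modules, so there a fully
regular category is generalized Artin-Schelter regular.

Now let $A=\bigoplus_{i\geq0}A^i$ be a graded category such that $A^0(x,z)=0$
for $x\neq z$ and each $D_x=A^0(x,x)$ is a division ring. Then $A^i(x,z)$ is a
left $D_z$-space and a right $D_x$-space.

\begin{defin}
(a) The category $A$ is \emph{Frobenius of degree $n$} if the following hold.
\begin{enumerate}
\item[(F1)] All $A(x,-)$ and $A(-,x)$ have finite length, and $A^i=0$ for $i>n$.
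\item[(F2)] There is a permutation $\nu$ of the objects such that $A^n(x,z)=0$
  for $z\neq\nu x$, and $A^n(x,\nu x)$ is one-dimensional on each side.
\item[(F3)] For every nonzero morphism $a$ of degree $i$ there are morphisms
  $a'$ and $a''$ of degree $n-i$ with $a'a\neq0$ and $aa''\neq0$.
\end{enumerate}
(b) Two objects $(x,y)$ form an \emph{$n$-pair} if $A(x,-)$ has finite length
and composition induces bijections
\begin{equation}\label{eq:pair}
A^j(z,y)\longrightarrow\Hom_{D_x}\bigl(A^{n-j}(x,z),A^n(x,y)\bigr)
\end{equation}
for all objects $z$ and all $j\in\Z$.
\end{defin}

Suppose that $(x,y)$ is an $n$-pair. Taking $j\leq0$ in \eqref{eq:pair} shows
that $A^i(x,-)=0$ for $i>n$, that $A^n(x,z)=0$ for $z\neq y$, and that
$D_y\simeq\End_{D_x}(A^n(x,y))$. Hence $A^n(x,y)$ is one-dimensional on each
side. So \eqref{eq:pair} says that the projective module $A(-,y)$ is the
injective envelope of the simple module at $x$, placed in degree $n$. The next
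lemma therefore shows that (a) is the Frobenius property used in \cite{MVS},
with all socles in degree $n$.

\begin{lem}\label{lem:pairs}
The category $A$ is Frobenius of degree $n$ if and only if there is a
permutation $\nu$ such that $(x,\nu x)$ is an $n$-pair for every $x$.
\end{lem}
\begin{proof}
If $A$ is Frobenius, then $A^j(z,\nu x)\times A^{n-j}(x,z)\to A^n(x,\nu x)$ is a
non-degenerate pairing of finite dimensional spaces. This gives
\eqref{eq:pair}.

For the converse, only the finite length of $A(-,y)$ is not immediate. By
\eqref{eq:pair} for the pair $(\nu^{-1}y,y)$, only finitely many $A^j(z,y)$ are
nonzero. By \eqref{eq:pair} for the pair $(z,\nu z)$, the dual of the
$D_z$-space $A^j(z,y)$ is $A^{n-j}(y,\nu z)$, which is finite dimensional over
$D_{\nu z}$. Hence $A^j(z,y)$ is finite dimensional over $D_z$.
\end{proof}

\section{Regularity in terms of the Ext-category}\label{sec:2}

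Here we show that regularity of a simple module can be read off from $\E$. The
forward implication refines the argument of \cite[Proposition 5.1 and Lemma
6.1]{MVS}. For the converse we show that the map which induces Serre duality is
an isomorphism of minimal complexes.

\begin{thm}\label{thm:local}
For objects $x$ and $y$ of $\C$ the following are equivalent.
\begin{enumerate}
\item[(a)] The module $S_x$ is $n$-regular and $\nu x=y$.
\item[(b)] The modules $S_x$ and $S^y$ have minimal resolutions, and $(x,y)$ is
  an $n$-pair in $\E$.
\end{enumerate}
In this case the Yoneda product induces isomorphisms
\[\Ext^{n-i}(L,S_y)\simeq\Hom_{D_x}\bigl(\Ext^i(S_x,L),\Ext^n(S_x,S_y)\bigr)\]
for all $i$ and all $\C$-modules $L$.
\end{thm}
\begin{proof}
We first claim that each of (a) and (b) implies the following. The module $S_x$
has a minimal resolution $P$ of length $n$ by finitely generated projectives
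with last term $P_y$, and $W=\E^n(x,y)$ is one-dimensional on each side.

Assume (a). Then $S_x$ has a finite minimal resolution $P$, and $P^*$ is a
minimal resolution of $S^y$. So the last term of $P$ is $P_y$. Moreover
$W\simeq S_y\otimes_\C S^y=D_y$, and $D_x$ acts on $W$ through the isomorphism
$D_x\to D_y$ induced by the duality $\tr^n$. Assume instead (b), and let $P$ be
a minimal resolution of $S_x$. Then $\E^i(x,z)=\Hom(P_i,S_z)$, and the claim
follows from the finite length of $\E(x,-)$ and the remarks before Lemma
\ref{lem:pairs}.

Let $w\in W$ be the class of the projection $P_y\to S_y$. The rule
$wd=\theta(d)w$ defines an isomorphism $\theta\colon D_x\to D_y$. Since $P$ is
minimal, the projection $P^y\to S^y$ is a chain map
\[f\colon P^*\to S^y[-n].\]
Statement (a) says precisely that $f$ is a quasi-isomorphism. As
$\Hom(P,L)=L\otimes_\C P^*$, the map $f$ induces maps
\[f_L\colon\Ext^i(S_x,L)\to\Tor_{n-i}(L,S^y),\]
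which are natural for $L$ in the derived category. By adjunction,
\[\Ext^{j}(L,S_y)\simeq\Hom_{D_y}(\Tor_j(L,S^y),D_y),\]
where $g\colon L\to S_y[j]$ corresponds to the map $g_*$ that it induces on
$\Tor$. We have $f_{S_y}(dw)=d$ for $d\in D_y$. So naturality gives, up to a
sign depending only on the degrees,
\[g\circ u=g_*(f_L(u))\,w\qquad
\text{for } u\in\Ext^i(S_x,L),\ g\in\Ext^{n-i}(L,S_y).\]
The functionals $g_*$ separate points, so this formula shows that $f_L$ is
$\theta$-semilinear. It also shows that the map
$\Ext^{n-i}(L,S_y)\to\Hom_{D_x}(\Ext^i(S_x,L),W)$ given by the Yoneda product is
the transpose of $f_L$. Hence this map is bijective if and only if $f_L$ is.

If (a) holds, then every $f_L$ is bijective. This proves (b) and the last
assertion.

If (b) holds, then $f_{S_z}$ is bijective for every $z$. Let $Q$ be a minimal
resolution of $S^y$, and lift $f$ to a chain map $\varphi\colon P^*[n]\to Q$.
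Both complexes have radical differentials, so $S_z\otimes_\C\varphi=f_{S_z}$.
Thus each component of $\varphi$ induces an isomorphism on tops. Each $Q_j$ is
then a direct sum of representable modules with a top of finite length, so it is
finitely generated. By Nakayama's Lemma $\varphi$ is an isomorphism, and (a)
follows.
\end{proof}

\begin{cor}\label{cor:frob}
\begin{enumerate}
\item[(a)] Let $\T$ be a set of $n$-regular simple $\C$-modules which is
  permuted by $\nu$. Then $E(\T)$ is Frobenius of degree $n$.
\item[(b)] The category $\C$ is fully regular of dimension $n$ if and only if
  it satisfies {\rm(M)} and $\E$ is Frobenius of degree $n$.
\item[(c)] Let $\C$ be graded or two-sided Noetherian, of global dimension $n$.
  Then $\C$ is generalized Artin-Schelter regular if and only if every $x$ with
  $\E^n(x,-)\neq0$ is the first member of an $n$-pair, and every $y$ with
  $\E^n(-,y)\neq0$ is the second member of an $n$-pair.
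\end{enumerate}
\end{cor}
\begin{proof}
An $n$-pair remains one in any full subcategory containing it. So (a) and (b)
follow from Theorem \ref{thm:local} and Lemma \ref{lem:pairs}. For (c), note
that $S_x$ has projective dimension $n$ exactly when $\E^n(x,-)\neq0$. Likewise
$S^y$ has projective dimension $n$ exactly when $\Tor_n(S_z,S^y)\neq0$ for some
$z$, that is, when $\E^n(-,y)\neq0$. Now apply Theorem \ref{thm:local}.
\end{proof}

In \cite[Theorem 6.4]{MVS} the socles are not assumed to lie in a common degree.
Instead $\E$ is assumed to be indecomposable. This suffices here too, provided
that $\bigcap_k\rad^k=0$, as is true in the graded case.

Indeed, assume (M), and let $\nu$ be a permutation such that $(x,\nu x)$ is an
$n_x$-pair for each $x$. Draw an arrow $x\to z$ when $\E^1(x,z)\neq0$, that is,
when $(\rad/\rad^2)(z,x)\neq0$. Every summand of a term of positive degree in a
minimal resolution maps nontrivially to the next term. Hence $\E^i(x,z)\neq0$
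implies that there is a path from $x$ to $z$. Using \eqref{eq:pair} twice, we
get
\[\E^i(x,z)\neq0\iff\E^{i+n_z-n_x}(\nu x,\nu z)\neq0.\]
Therefore $n_x$ weakly increases along arrows, while $n_{\nu^{-1}x}$ weakly
decreases. The paths from $x$ to $\nu x$ now give $n_{\nu x}=n_x$ for all $x$.
So $n_x$ is constant along arrows, and hence on the components of $\E$.

The following example shows that the resolutions are needed on both sides, even
for a one-sided Noetherian local ring. The ring is of a type introduced by
Jategaonkar \cite{J}.

\begin{example}
Let $k=\mathbb{Q}(t_1,t_2,\ldots)$ and $O=k[x]_{(x)}$. Define $\sigma\colon O\to
k\subset O$ by $\sigma(x)=t_1$ and $\sigma(t_i)=t_{i+1}$. Let $\L=O[[y;\sigma]]$
be the ring of series $\sum r_iy^i$, with $yr=\sigma(r)y$.

Since $\sigma(x)$ is a unit, every nonzero element of $\L$ has the form
$ux^my^j$ with $u$ a unit. The left ideals $\L x^my^j$ form a well-ordered
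descending chain. So $\L$ is a local principal left ideal domain, with radical
$J=\L x$ and residue field $k$. The left module $k$ has the minimal resolution
$0\to\L\to\L\to k\to0$, and $J/J^2\simeq xO/x^2O$. Hence
$\Ext^*_\L(k,k)\simeq k[\xi]/(\xi^2)$ is Frobenius of degree $1$. However
$\Ext^1_\L(k,\L)=\L/x\L$ is not simple, because the series without constant term
give a proper nonzero submodule.
\end{example}

\section{Embeddings into Koszul Frobenius categories}\label{sec:3}

From now on $K$ is a field, and our graded categories are $K$-linear with finite
dimensional homogeneous components. We regard such a category $A$ as an algebra
with enough idempotents, and we put $D=A^0$. Recall that $A$ is \emph{Koszul} if
$\Tor^A_i(D,D)$ is concentrated in degree $i$ for every $i$. The aim of this
section is the following result.

\begin{thm}\label{thm:embed}
Let $A$ be Frobenius of degree $n\geq1$. There is a Koszul Frobenius category
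$F$ of degree $n$ with the same objects, carrying an additional grading by a
finite abelian group, whose identity component is isomorphic to $A$ as a graded
category.
\end{thm}

The idea is to degenerate $A$ to a Frobenius category of degree $2$, and to let
the parameter of the degeneration lie in a Frobenius algebra of degree $n-2$.
The following algebras serve as parameter rings.

\begin{defin}
A \emph{coefficient algebra of degree $m$} is a commutative Koszul Frobenius
algebra $R$ of degree $m$ with $R^0=K$, together with an additional grading by a
finite abelian group $G$. We require the identity component to be
$K[\zeta]/(\zeta^{m+1})$ for some $\zeta\in R^1$.
\end{defin}

Fix $n\geq2$, a Frobenius category $A$ of degree $n$, and a coefficient algebra
$R$ of degree $n-2$. We construct $F$ in two steps.

Put $W=A^n$. We first enlarge $A$ to
\[A'=A\oplus Dp\oplus Wq,\]
where $Dp$ is a copy of the $D$-bimodule $D$ in degree $1$, and $Wq$ is a copy
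of the $D$-bimodule $W$ in degree $n-1$. We set $(dp)(wq)=dw$ and $(wq)(dp)=wd$
in $W$. All other products of an element of $Dp\oplus Wq$ with an element of
positive degree are zero. A product of three elements of positive degree, one of
them in $Dp\oplus Wq$, vanishes for both bracketings. So $A'$ is associative,
and it is clearly Frobenius of degree $n$.

Write $A'=D\oplus V\oplus W$, where $V$ is the sum of the components of degrees
$1,\ldots,n-1$. For a homogeneous $a$ of degree $|a|$, define the \emph{level}
$\ell(a)$ to be $0$, $1$ or $2$ according as $a$ lies in $D$, $V$ or $W$. Put
\[\delta(a)=|a|-\ell(a),\qquad\text{so that } 0\leq\delta(a)\leq n-2.\]
If $ab\neq0$, then
\[r(a,b):=\delta(ab)-\delta(a)-\delta(b)=\ell(a)+\ell(b)-\ell(ab).\]
This number is $1$ if $a$, $b$ and $ab$ all lie in $V$, and it is $0$ otherwise.

For the second step, let $t$ be a central variable of degree $1$ and fix a sign
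$\varepsilon=\pm1$. Give $A'\otimes_KR[t,t^{-1}]$ the product
\[(a\otimes\alpha)(b\otimes\beta)=\varepsilon^{|\alpha||b|}\,ab\otimes\alpha\beta.\]
Consider the subspaces
\[H=\sum_a a\otimes t^{-\delta(a)}R[t],\qquad
I=\sum_a a\otimes t^{-\delta(a)}(t-\zeta)R[t],\]
where $a$ runs through the homogeneous elements of $A'$. Since $r(a,b)\geq0$,
the Rees algebra $H$ is a graded subalgebra, and $I$ is a homogeneous ideal in
it. We define
\[F=H/I.\]
For $\alpha\in R$, denote by $\bar a\alpha$ the class of $a\otimes
t^{-\delta(a)}\alpha$. Then $F\simeq A'\otimes_KR$ as a right $R$-module, the
element $\bar a\alpha$ has degree $\ell(a)+|\alpha|$, and
\begin{equation}\label{eq:prod}
(\bar a\alpha)(\bar b\beta)=\pm\,\overline{ab}\;\zeta^{r(a,b)}\alpha\beta.
\end{equation}
The sign depends only on the degrees of $a$, $b$ and $\alpha$.

\begin{prop}\label{prop:F}
\begin{enumerate}
\item[(a)] The category $F$ is Frobenius of degree $n$, with $F^0=D$.
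\item[(b)] The category $F$ is Koszul.
\item[(c)] The category $F$ has an additional grading by
  $G\times\Z/n\times\Z/2$, and $a\mapsto a\otimes1$ is an isomorphism of graded
  categories from $A$ onto the identity component.
\end{enumerate}
\end{prop}
\begin{proof}
(a) We have $F^0=D$, $F^n=\overline W\zeta^{n-2}$ and $F^i=0$ for $i>n$. This
gives (F1) and (F2).

For (F3), let $f\neq0$ be a morphism of degree $k$. Write $f=\sum_i\bar
a_i\alpha_i$, where the $\alpha_i$ form a homogeneous basis of $R$. The part of
$f$ with $|\alpha_i|=k-l$ has $a_i$ of level $l$. Let $l$ be the smallest level
that occurs, and fix $i$ with $a_i\neq0$ of level $l$. Choose a homogeneous
$b\in A'$ whose product with one of the homogeneous components of $a_i$ is a
nonzero element of $W$. Then $\ell(b)=2-l$. Choose $\beta\in R$ of degree
$n-2-|\alpha_i|$ such that $\beta\alpha_i=\zeta^{n-2}$, and $\beta\alpha_j=0$ for
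the other $\alpha_j$ of the same degree as $\alpha_i$.

The product $(\bar b\beta)f$ has degree $n$, so only its component in $\overline
WR$ can be nonzero. The element $b$ annihilates all elements of level greater
than $l$. By \eqref{eq:prod} the product is therefore $\pm\bar w\zeta^{n-2}$,
where $w\neq0$ is the component of $ba_i$ in $W$. The same argument works on the
other side.

(b) Let $R^+$ be the augmentation ideal of $R$. By \eqref{eq:prod}, $FR^+$ is an
ideal of $F$. The quotient is
\[N=D\oplus V\oplus W,\]
with the three summands in degrees $0$, $1$ and $2$. Up to signs, the product
$V\times V\to W$ in $N$ is the $W$-component of the product in $A'$.

We first show that $N$ is Koszul, by the method of Koszul filtrations
\cite{CTV}. Consider the left ideals
\[L=Np=Dp\oplus W,\qquad
L'=\Bigl(\bigoplus_{0<i<n}A^i\Bigr)\oplus Dp\oplus W,\qquad J=V\oplus W.\]
Right multiplication by $p$ maps $N$ onto $L$, raises degrees by $1$, and has
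kernel $L'$. The modules $L'/L$ and $J/L$ are semisimple and lie in degree $1$.
We claim that $\Tor^N_i(D,D)$ lies in degree $i$, and that $\Tor^N_i(D,X)$ lies
in degree $i+1$ for $X=L,L',J$.

For $i=0$ the claim is clear for $D$ and $L$. For $i>0$ it follows for $D$ and
$L$ from the case $i-1$, because their first syzygies are $J$ and $L'$ shifted
by one degree, respectively. For each $i$, the claim for $L'$ and $J$ follows
from that for $L$ and $D$ by the long exact sequences. This proves the claim by
induction, so $N$ is Koszul.

The module $F$ is free over $R$. Tensoring the linear resolution of $K$ over $R$
with $F$ therefore gives a linear resolution of $N$ over $F$. Hence
$\Tor^F_j(D,N)$ lies in degree $j$, and in particular it is a semisimple right
$N$-module. In the spectral sequence
\[\Tor^N_i(\Tor^F_j(D,N),D)\Longrightarrow\Tor^F_{i+j}(D,D)\]
the term on the left thus lies in degree $i+j$. So $F$ is Koszul.

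(c) The algebra $A'\otimes R[t,t^{-1}]$ has three further gradings. The first is
the $G$-grading of $R$, with $t$ in the identity component. The second is the
degree of the second tensor factor, taken modulo $n$. In the third, $A$ is even
and $Dp\oplus Wq$ is odd. The element $t-\zeta$ is homogeneous for all three, so
they pass to $F$.

The second degree of $\bar a\alpha$ is $|\alpha|-\delta(a)$, which has absolute
value less than $n$. So the identity component is spanned by the elements $\bar
a\zeta^{\delta(a)}$ with $a\in A$. These are the classes of the elements
$a\otimes1$. The map $a\mapsto a\otimes 1$ preserves products and degrees. It is
injective because $\zeta^{n-2}\neq0$.
\end{proof}

It remains to find coefficient algebras, and the construction itself supplies
them.

\begin{lem}\label{lem:coeff}
There is a coefficient algebra of degree $m$ for every $m\geq0$.
\end{lem}
\begin{proof}
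For $m\leq1$ take $K[\zeta]/(\zeta^{m+1})$. For $m\geq2$, apply the construction
to $A=K[z]/(z^{m+1})$, with $\varepsilon=1$ and a coefficient algebra of degree
$m-2$. Then $A'$ is commutative, and hence so is $F$. By Proposition
\ref{prop:F}, $F$ is a coefficient algebra of degree $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
For $n\geq2$ combine Proposition \ref{prop:F} and Lemma \ref{lem:coeff}. For
$n=1$ the category $A=A^0\oplus A^1$ is itself Koszul, and we take $F=A$.
\end{proof}

\section{Realization of Frobenius categories}\label{sec:4}

In this section we apply Koszul duality to the categories just constructed. We
treat graded categories first, and then include higher products.

We need the following form of Koszul duality. Let $F$ be a Koszul category whose
representable modules have finite length. Then there is a positively graded,
locally finite Koszul category, with the same objects and the same degree zero
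part, whose $\Ext$-category is $F$. See \cite[Section 2.10]{BGS} for algebras,
and \cite[Theorem 3.3, Propositions 4.8 and 4.9]{MVS1} for categories.

\begin{thm}\label{thm:real}
Let $n\geq1$, and let $A$ be a graded $K$-category with finite dimensional
morphism spaces. The following are equivalent.
\begin{enumerate}
\item[(a)] The category $A$ is Frobenius of degree $n$.
\item[(b)] There is a generalized Artin-Schelter regular $K$-category $\C$ of
  dimension $n$, and a set $\T$ of simple $\C$-modules of projective dimension
  $n$ permuted by $\nu$, such that $A\simeq E(\T)$.
\item[(c)] Statement {\rm(b)} holds with $\C$ Koszul and fully regular.
\end{enumerate}
If $A$ has finitely many objects, then $\C$ in {\rm(c)} can be chosen with
finitely many objects, that is, as a graded algebra.
\end{thm}
\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Corollary \ref{cor:frob} (a).

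Assume (a). Let $F$ be as in Theorem \ref{thm:embed}, graded by the finite
abelian group $G'$. Let $\widetilde F$ be the associated covering. Its objects
are the pairs $(x,g)$ with $g\in G'$, and
\[\widetilde F((x,g),(z,h))=F(x,z)_{h-g}.\]
The bar complex of $\widetilde F$ starting at $(x,g)$ is the bar complex of $F$
starting at $x$. Hence $\widetilde F$ is Koszul. The space $F^n$ lies in the
identity component, so $\widetilde F$ is Frobenius of degree $n$ with
$\nu(x,g)=(\nu x,g)$. The full subcategory on the objects $(x,0)$ is $A$.

Let $\C$ be a Koszul category with $\Ext$-category $\widetilde F$. By Corollary
\ref{cor:frob} (b) it is fully regular of dimension $n$. The set $\T$ of all the
simple modules $S_{(x,0)}$ is permuted by $\nu$, and $E(\T)\simeq A$.
\end{proof}

We turn to higher products; see \cite{Ke1} for the basic notions. By a
\emph{minimal $A_\infty$-structure} on a graded algebra $A$ with $A^0=D=K^s$ we
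mean operations $m_j$ of degree $2-j$, multilinear over $D$ and satisfying the
$A_\infty$-identities. We require that $m_1=0$, that $m_2$ is the product, and
that for $j\geq3$ the operation $m_j$ vanishes when one of its arguments lies in
$D$. The next lemma is standard bar duality (compare \cite{LPWZ}), combined with
the Koszul property.

\begin{lem}\label{lem:bar}
Let $F$ be a Koszul Frobenius algebra of degree $n$ with $F^0=D=K^s$, equipped
with a minimal $A_\infty$-structure. There is a quotient $\L$ of a completed
path algebra, with $\L/\rad\L=D$, such that $\L$ is fully regular of dimension
$n$ and $\REnd_\L(D)$ is quasi-isomorphic to $F$ over $D$.
\end{lem}
\begin{proof}
Let $B$ be the bar construction of $F$ over $D$, that is, the tensor coalgebra
on $F^{>0}[1]$ with the differential given by the $m_j$. Let $\G$ be its
$K$-dual. This is a dg algebra in non-positive degrees, and it is complete for
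the filtration by word length. Its differential is $d=d_2+d_3+\cdots$, where
$d_j$ is dual to $m_j$ and raises word length by $j-1$.

Since $F$ is Koszul, $(\G,d_2)$ has cohomology only in degree $0$. Let $c$ be a
$d$-cocycle of negative degree. Its component of smallest length is a
$d_2$-cocycle, and hence a $d_2$-boundary. So we can subtract a $d$-boundary
from $c$ and increase the smallest length. Repeating this and using
completeness, we see that $c$ is a boundary. Thus $\G\to\L:=H^0(\G)$ is a
quasi-isomorphism. The algebra $\G^0$ is the completed tensor algebra over $D$
on the dual of $F^1$, and $d\G^{-1}$ lies in its radical. So $\L$ is semiperfect
with $\L/\rad\L=D$.

Let $X$ be the $K$-dual of the bar resolution $B\otimes_DF$. It is a dg
$\G$-module with a quasi-isomorphism $X\to D$. As $F$ is finite dimensional, $X$
is obtained as a graded module by inducing the dual of $F$ from $D$ to $\G$. The
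differential of a generator dual to $F^k$ involves only generators dual to $F^i$
with $i<k$, and its coefficients lie in the augmentation ideal. Hence $X$ is
semi-free, and $X\otimes_\G\L$ is a finite minimal resolution of $D$ by finitely
generated projective $\L$-modules. The same argument for $F^\op$ treats the
other side, so $\L$ satisfies (M).

The right $A_\infty$-action of $F$ on $B\otimes_DF$ is $B$-colinear. It
therefore gives an $A_\infty$-morphism $F\to\End_\G(X)$ over $D$. Its first
component, followed by the quasi-isomorphism $\End_\G(X)\to\Hom_\G(X,D)=F$, is
the identity up to sign. Hence
\[F\simeq\End_\G(X)\simeq\REnd_\L(D).\]
In particular the $\Ext$-algebra of $\L$ is $F$, and $\L$ is fully regular by
Corollary \ref{cor:frob} (b).
\end{proof}

\begin{thm}\label{thm:ainf}
Let $A$ be a Frobenius algebra of degree $n\geq1$ with $A^0=K^s$, equipped with
any minimal $A_\infty$-structure. There is a quotient $\L$ of a completed path
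algebra which is fully regular of dimension $n$, and a set $\T$ of simple
$\L$-modules permuted by $\nu$, such that $\REnd_\L(\bigoplus_{S\in\T}S)$ is
quasi-isomorphic to $A$.
\end{thm}
\begin{proof}
For $n=1$ apply Lemma \ref{lem:bar} to $A$. For $n\geq2$ we carry the operations
$m_j$ through the construction of Section \ref{sec:3}, with $\varepsilon=-1$.

For $j\geq2$ and $a_1,\ldots,a_j$ of positive degree we have
\begin{equation}\label{eq:deg}
|m_j(a_1,\ldots,a_j)|=2+\sum_i(|a_i|-1).
\end{equation}
In particular this product vanishes if some $a_i$ lies in $W$.

Extend $m_j$ to $A'$, for $j\geq3$, by letting it vanish when an argument lies
in $Dp\oplus Wq$. Consider an $A_\infty$-identity whose arguments have positive
degree, with at least one argument in $Dp\oplus Wq$. Such an argument can only
be multiplied nontrivially by $m_2$, and only with another element of $Dp\oplus
Wq$. If this happens in the inner operation of a term, the result lies in $W$
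and the outer operation vanishes. It cannot happen in the outer operation,
because the value of the inner operation lies in $A$. So all terms vanish, and
$A'$ is an $A_\infty$-algebra.

The tensor product of $A'$ with the graded algebra $R[t,t^{-1}]$, formed with
the usual signs, is again an $A_\infty$-algebra. Suppose that
$b=m_j(a_1,\ldots,a_j)$ is nonzero, where the $a_i$ have positive degree. Then
all the $a_i$ lie in $V$, and \eqref{eq:deg} gives
\[\delta(b)-\sum_i\delta(a_i)=2-\ell(b)\geq0.\]
Hence $H$ is an $A_\infty$-subalgebra, and $I$ is an $A_\infty$-ideal in it. So
$F$ inherits a minimal $A_\infty$-structure. This structure respects the three
gradings in Proposition \ref{prop:F} (c), and on the identity component it is
the given structure of $A$.

The covering $\widetilde F$ from the proof of Theorem \ref{thm:real} therefore
has a minimal $A_\infty$-structure, and its full subcategory on the objects
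$(x,0)$ is the $A_\infty$-algebra $A$. Apply Lemma \ref{lem:bar} to $\widetilde
F$, and let $\T$ consist of the simple modules $S_{(x,0)}$.
\end{proof}

The algebra $\L$ here is in general neither graded nor Noetherian. Its dimension
refers to its simple modules, and we make no claim about the global dimension of
$\L$ as an abstract ring.

\begin{example}
Let $M$ be a closed connected oriented manifold of dimension $n\geq1$. By
Poincar\'e duality $H^*(M;K)$ is Frobenius of degree $n$. Apply Theorem
\ref{thm:ainf} to a minimal model of the cochain algebra $C^*(M;K)$. We obtain a
fully regular algebra $\L$ of dimension $n$ and a simple module $S$ such that
$\nu S=S$ and $\REnd_\L(S)\simeq C^*(M;K)$.
\end{example}

One cannot require the algebras in Theorems \ref{thm:real} and \ref{thm:ainf} to
be Noetherian, as the next example shows.

\begin{example}
Let $A$ be Frobenius of degree $2$ with $A^0=K$ and $\dim A^1=3$. Suppose that
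$A=\Ext^*_\L(S,S)$ for a $2$-regular simple module $S$ over a basic algebra
$\L$. Let $\overline\L=\L/\L e\L$, where $e$ is the sum of the idempotents
belonging to the other simple modules. The ideal $\L e\L$ is idempotent and
annihilates $S$, so $\Tor_1^\L(S,\overline\L)=0$. The minimal resolution of $S$
therefore gives an exact sequence
\[\overline\L\to\overline\L^{\,3}\to\overline\L.\]
If $\L$ were Noetherian, the reduced rank $\rho>0$ of $\overline\L$ would
satisfy $3\rho\leq2\rho$. This is impossible.
\end{example}

\section{Artin-Schelter regular algebras of global dimension $3$}\label{sec:5}

In this last section we show that coherence, which holds in dimension $2$,
already fails in dimension $3$. We start from an algebra of global dimension $2$
which is not coherent, and we adjoin one generator for each relation. This is
the recipe of Keller's $3$-Calabi-Yau completion \cite{Ke2}, but we verify
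everything directly.

Let $i$ and $j$ range over $\{1,2\}$, and put $q_{11}=q_{12}=q_{21}=1$ and
$q_{22}=0$. Let $\L$ be the $K$-algebra with the eight generators $x_i$, $y_j$,
$z_{ij}$ of degree $1$ and the eight relations
\begin{align*}
r(z_{ij})&=y_jx_i-q_{ij}x_iy_j,\\
r(x_i)&=\sum_j(z_{ij}y_j-q_{ij}y_jz_{ij}),\\
r(y_j)&=\sum_i(x_iz_{ij}-q_{ij}z_{ij}x_i).
\end{align*}
These are the cyclic derivatives of the potential
$\sum_{i,j}z_{ij}(y_jx_i-q_{ij}x_iy_j)$. Interchanging $x_i$ with $y_i$ and
$z_{ij}$ with $z_{ji}$ defines an anti-automorphism, so $\L\simeq\L^\op$.

\begin{thm}\label{thm:three}
\begin{enumerate}
\item[(a)] The algebra $\L$ is a connected Koszul Artin-Schelter regular algebra
  of dimension $3$.
\item[(b)] The left annihilator of $x_2$ is not finitely generated. In
  particular $\L$ has zero divisors, and it is not graded coherent on either
  side.
\end{enumerate}
\end{thm}
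\begin{proof}
(a) Order words first by length and then lexicographically, with
\[y_1>y_2>z_{11}>z_{12}>z_{21}>z_{22}>x_1>x_2.\]
The leading words of $r(z_{ij})$, $r(x_i)$ and $r(y_j)$ are $y_jx_i$,
$y_1z_{i1}$ and $z_{1j}x_1$, respectively. Their only overlap is $y_1z_{11}x_1$.
In the free algebra we have the identity
\[\omega:=\sum_a a\,r(a)=\sum_a r(a)\,a,\]
where $a$ runs through the generators. The terms $y_1r(y_1)$ and $r(x_1)x_1$
have leading word $y_1z_{11}x_1$, and all other terms have smaller leading
words. So the overlap is resolvable, and by the Diamond Lemma \cite{B} the
relations form a quadratic Gr\"obner basis.

By Priddy's theorem \cite{P}, $\L$ is Koszul. Moreover $\dim\Ext^k_\L(K,K)$ is
the number of words of length $k$ all of whose subwords of length $2$ are
leading words. These numbers are $1,8,8,1$, and then $0$. Hence $\Ext^3_\L(K,K)$
is dual to $K\omega$. The products $\Ext^1\times\Ext^2\to\Ext^3$ and
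$\Ext^2\times\Ext^1\to\Ext^3$ are given by the two expressions for $\omega$.
They are perfect pairings, because the $r(a)$ form a basis of the space of
relations. So the $\Ext$-algebra is Frobenius of degree $3$, and (a) follows
from Corollary \ref{cor:frob} (b).

(b) The relations are homogeneous in the generators $z_{ij}$. So $\L$ has a
second non-negative grading, which counts these generators. Let $\L_{(0)}$ be
its degree zero part. By (a), $\L_{(0)}$ has a basis of words $uv$, where $u$ is
a word in $x_1,x_2$ and $v$ is a word in $y_1,y_2$.

We have $y_1x_2=x_2y_1$ and $y_2x_2=0$. Thus $uvx_2=0$ if $v$ contains $y_2$,
while the elements $uy_1^mx_2=ux_2y_1^m$ are distinct basis words. The left
annihilator of $x_2$ in $\L_{(0)}$ is therefore
\[\bigoplus_{m\geq0}\L_{(0)}\,y_2y_1^m,\]
which is not finitely generated. It is the degree zero part of the left
annihilator of $x_2$ in $\L$ for the second grading. Hence the annihilator in
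$\L$ is not finitely generated either. So $\L x_2$ is not finitely presented.
The statement for right modules follows from $\L\simeq\L^\op$.
\end{proof}

To a Koszul Frobenius algebra G\'elinas associates both its Koszul dual and a
higher preprojective algebra of the same global dimension. He proves that one of
them is graded coherent if and only if the other is \cite[Chapters 4 and
6]{Ge}. Applying this to $\Ext^*_\L(K,K)$ gives the following consequence.

\begin{cor}
Over every field there are an Artin-Schelter regular algebra and a higher
preprojective algebra, both of global dimension $3$, which are not graded
coherent.
\end{cor}

Together with the results recalled in the introduction, this shows that the
conjectures of Bondal and Minamoto hold in dimension $n$ if and only if
$n\leq2$.

\end{document}
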